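\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{main}[subsection]{Main Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\def\g{{\mathfrak g}}
\def\gd{{\mathfrak d}}
\def\gs{{\mathfrak s}}
\def\cC{{\mathcal C}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\CC{{\mathbb C}}
\DeclareMathOperator{\Com}{Com}

\begin{document}
\pagestyle{plain}

\title{$N=4$ coset realizations without character identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creutzig, Feigin and Linshaw realized the large $N=4$ superconformal algebra as a coset, and deduced that the commutant of its affine subalgebra is the diagonal coset of $\mathfrak{sl}_2$. We give an elementary proof of their theorem, and of its counterpart for the small $N=4$ algebra. The main point is that the coset is generated by the obvious invariants, and this follows from the Clebsch--Gordan rule by a short induction. The proof needs no vertex tensor categories, no theta function identities, and no uniqueness theorem for minimal $\cW$-algebras.
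\end{abstract}

\keywords{vertex superalgebra; $N=4$ superconformal algebra; diagonal coset; Weyl module}
\maketitle

\section{Introduction}

The large $N=4$ superconformal algebra $V^{k,a}$ is obtained from the exceptional Lie superalgebra $\gd(2,1;a)$ by minimal quantum Hamiltonian reduction at level $k$ \cite{KW}. The same reduction applied to $\mathfrak{psl}(2|2)$ gives the small $N=4$ algebra $V^k$. Both are closely tied to cosets of affine $\mathfrak{sl}_2$. Bowcock, Feigin, Semikhatov and Taormina built affine $\gd(2,1;a)$ at level one from three affine $\mathfrak{sl}_2$ algebras \cite{BFST}, and Feigin and Semikhatov related the diagonal $\mathfrak{sl}_2$ coset to a Hamiltonian reduction of $\gd(2,1;a)$ \cite{FS}. Starting from the level one branching rules of Creutzig and Gaiotto \cite{CG}, Creutzig, Feigin and Linshaw then realized $V^{k,a}$ and $V^k$ themselves as cosets \cite{CFL}.

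The proof in \cite{CFL} has three parts. The ambient superalgebra is constructed using rigid vertex tensor categories and a braid-reversed equivalence. The character of the coset is extracted from a theta function formula by means of an identity of Kac and Wakimoto. Finally, the coset is shown to be simple and is identified by the uniqueness theorem for minimal $\cW$-algebras \cite{ACKL}.

Some neighboring results have since received new proofs. Creutzig and Nakatsuka \cite{CN} shortened the proof of the coset theorem of \cite{ACL} for principal $\cW$-algebras. Creutzig, Kovalchuk, Linshaw, Song and Suh obtained a coset construction of $V^k$ from their universal $N=2$ $\cW_\infty$-algebra \cite{CKLSS1}. In the setting of type $A$ trialities, they also replaced a character computation by a comparison of multiplicity spaces \cite[Section 11]{CKLSS2}. Our approach is different: we find generators for the coset directly, and its character never has to be evaluated.

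\subsection{Results}

Write $\g=\mathfrak{sl}_2$, and call a complex number irrational if it is not in $\mathbb Q$. Let
\[
C^{\ell,\ell'}=\Com\big(V^{\ell+\ell'}(\g),\,V^{\ell}(\g)\otimes V^{\ell'}(\g)\big)
\]
be the diagonal coset. Let $D^{k,a}\subset V^{k,a}$ and $D^k\subset V^k$ be the commutants of the affine subalgebras. The superalgebra $Y(\lambda,\mu)$ of \cite{CFL} is what remains of the even part of $L_1(\gd(2,1;-\lambda))\otimes L_1(\gd(2,1;-\mu))$ when four free fermions are removed; see Lemma \ref{lem:Y}. We prove \cite[Main Theorem 1.2]{CFL} in the following form.

\begin{main}\label{main:large}
There are isomorphisms
\[
V^{-\frac{\lambda\mu}{\lambda+\mu},\frac{\mu}{\lambda}}\cong \Com\big(V^{\lambda^{-1}+\mu^{-1}-2}(\g),Y(\lambda,\mu)\big),\qquad
D^{-\frac{\lambda\mu}{\lambda+\mu},\frac{\mu}{\lambda}}\cong C^{\lambda^{-1}-1,\mu^{-1}-1}.
\]
They hold for all irrational $\lambda,\mu$ with $\lambda+\mu\neq0$, and also as isomorphisms of two-parameter vertex algebras, that is, over a localization of $\CC[\lambda,\mu]$.
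\end{main}

Taking $L_1(\mathfrak{psl}(2|2))$ as the second tensor factor gives a superalgebra $Y(\lambda)$, and the same proof yields \cite[Main Theorem 1.3]{CFL}.

\begin{main}\label{main:small}
For all irrational $\lambda$, and also over a localization of $\CC[\lambda]$,
\[
V^{-\lambda}\cong\Com\big(V^{\lambda^{-1}-2}(\g),Y(\lambda)\big),\qquad (D^{-\lambda})^{\mathrm{SL}_2}\cong C^{\lambda^{-1}-1,-1}.
\]
\end{main}

The new ingredient is Theorem \ref{thm:gen}. It applies to any vertex superalgebra $B$ generated by primary $\g$-doublets. It says that the diagonal coset of $L_1(\gd(2,1;-\lambda))\otimes B$ is generated by currents, together with the contractions of these doublets with the odd currents of the first factor. The motivation is a familiar fact: if a group $G$ acts on $Z$, then a $G$-invariant function of $(g,z)\in G\times Z$ is a function of $g^{-1}z$. For free field algebras, generators of affine cosets have been found by a different method, the invariant theory of arc spaces \cite{LS}.

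Apart from general vertex algebra theory we quote two results: the branching rules of \cite{CG}, on which the definition of $Y(\lambda,\mu)$ rests, and the presentation of the $N=4$ algebras in \cite{KW}. Both are also inputs of \cite{CFL}. We do not need the coset to be simple, nor the diagonal action to be completely reducible, so rational values of $\lambda^{-1}+\mu^{-1}$ require no extra argument. The later results of \cite{CFL}, on strong generators and quotients of the diagonal coset, are not treated here.

\section{Background}

\subsection{Weyl modules}
Let $e,h,f$ be the standard basis of $\g$, and write $x_r=x\otimes t^r$. Let $\rho_n$ be the irreducible $\g$-module of dimension $n+1$, and let $v_\pm$ be the standard basis of $\rho_1$. The Weyl module $V^\ell(n)$ of level $\ell$ is graded by depth and has top level $\rho_n$. As a graded $\g$-module it does not depend on $\ell$. For $\ell\ne-2$, the Sugawara vector has central charge $c_\ell=3\ell/(\ell+2)$ and gives the top level conformal weight $n(n+2)/(4(\ell+2))$. If $\ell$ is irrational, no two of these weights differ by an integer, so $V^\ell(n)$ is irreducible.

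We write $p$ for the projection of a highest-weight module onto its top level. In an irreducible module,
\begin{equation}\label{eq:irr}
p\big(U(t\g[t])\,v\big)=0\quad\text{implies}\quad v=0 .
\end{equation}
The commutant of an affine subalgebra $V^\ell(\g)\subset\cV$ is the space of invariants $\cV^{\g[t]}$. The next two lemmas say that invariants and intertwining operators are determined on top levels. Both are standard; compare \cite[Section 7.3]{BS} and \cite{TK}.

\begin{lemma}\label{lem:top}
Let $\ell$ be irrational. Let $N=\bigoplus_{s\geq0}N[s]$ be a $\g[t]$-module with finite-dimensional graded pieces, on which $x_r$ has degree $-r$. Then $p$, acting on the first factor, is a graded isomorphism
\[
(V^\ell(n)\otimes N)^{\g[t]}\longrightarrow(\rho_n\otimes N)^{\g}.
\]
\end{lemma}

\begin{proof}
Let $V^\ell(n)^*$ be the graded dual. The natural map $U(\g[t])\otimes_{U(\g)}\rho_n^*\to V^\ell(n)^*$ is onto by \eqref{eq:irr}, and both sides have the same graded dimension by the PBW theorem. Hence $\mathrm{Hom}_{\g[t]}(V^\ell(n)^*,N)=\mathrm{Hom}_\g(\rho_n^*,N)$. Since the grading of $N$ is bounded below, these are the two spaces in the statement.
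\end{proof}

Let $\gs$ be $\g$ or $\g\oplus\g$, and let $M,M',M''$ be irreducible highest-weight $\widehat\gs$-modules of the same level. Call a linear map $I(\cdot,z):M\otimes M'\to M''((z))$ \emph{covariant} if for all $x\in\gs$, $r\in\mathbb Z$ and $j\ge0$,
\[
[x_r,I(v,z)]=\sum_{i\geq0}\binom ri z^{r-i}I(x_iv,z),\qquad I(x_{-j-1}v,z)=\frac1{j!}:\partial^jx(z)\,I(v,z):.
\]

\begin{lemma}\label{lem:ward}
A covariant map $I$ is determined by its top component, meaning the restriction of $pI$ to the top levels of $M$ and $M'$. This component is $\gs$-equivariant.
\end{lemma}

\begin{proof}
For $v$ in the top level we have $[x_r,I(v,z)]=z^rI(x_0v,z)$, and the case $r=0$ is equivariance. Suppose that the top component is zero. Moving negative modes to the left, where $p$ kills them, gives $pI(v,z)=0$ on all of $M'$. Moving positive modes to the right and using \eqref{eq:irr} gives $I(v,z)=0$. The second covariance identity extends this to all $v\in M$.
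\end{proof}

\subsection{Affine superalgebras at level one}
Put $k_1=\lambda^{-1}-1$ and $k_2=\lambda-1$. Let $L_1(0)$ and $L_1(1)$ be the integrable irreducible $\widehat\g$-modules of level one, and let $\bar n\in\{0,1\}$ be the parity of $n$. We use the branching rules of \cite[Section 9]{CG} in the same range as \cite{CFL} does: for irrational $\lambda$, the simple affine vertex superalgebras decompose under their even currents as
\begin{align}
L_1(\gd(2,1;-\lambda))&=\bigoplus_{n\geq0}V^{k_1}(n)\otimes V^{k_2}(n)\otimes L_1(\bar n),\label{eq:CG}\\
L_1(\mathfrak{psl}(2|2))&=\bigoplus_{n\geq0}V^{-1}(n)\otimes\rho_n\otimes L_1(\bar n).\label{eq:CGsmall}
\end{align}
In \eqref{eq:CGsmall}, the outer automorphism group $\mathrm{SL}_2$ acts on $\rho_n$.

In both algebras the $n$-th summand has parity $\bar n$. The odd currents form the top level of the summand $n=1$. They generate the algebra, and their second order pole is a nondegenerate pairing. The even currents have commutant $\CC$, so their Sugawara vectors add up to the conformal vector. Since $(k_1+2)^{-1}+(k_2+2)^{-1}=1$, we have $c_{k_1}+c_{k_2}=0$, and $V^{k_1}(n)\otimes V^{k_2}(n)$ has lowest weight $n(n+2)/4$. This is also the lowest weight of $V^{-1}(n)\otimes\rho_n$.

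\subsection{The $N=4$ superconformal algebras}
The following presentations are from \cite{KW}, normalized as in \cite[Appendix A]{CFL}. Let $k\neq0$ and $a\ne0,-1$. Then $V^{k,a}$ is freely generated by the currents of
\[
\cU=V^{-\frac{a+1}{a}k-1}(\g)\otimes V^{-(a+1)k-1}(\g),
\]
a conformal vector $L$ of central charge $-6k-3$, and four odd fields $G^{\pm\pm}$ of weight $3/2$. The currents are primary for $L$. The odd fields are primary for $L$ and $\cU$, and span a copy $\{G^\alpha\}$ of $\rho_1\otimes\rho_1$. Their operator products include
\begin{equation}\label{eq:GG}
G^{++}_{(2)}G^{--}=-2\Big(k(k+1)+\frac{a}{(a+1)^2}\Big),\qquad G^{++}_{(0)}G^{--}\equiv kL \pmod{\cU}.
\end{equation}

The algebra $V^k$ has the same description with $\cU=V^{-k-1}(\g)$, with central charge $-6k-6$, and without the term $a/(a+1)^2$ in \eqref{eq:GG}. The missing copy of $\g$ is replaced by a group $\mathrm{SL}_2$ of automorphisms fixing $\cU$ and $L$.

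By free generation, any fields with the same operator products as these generators define a homomorphism from the $N=4$ algebra \cite{DSK}. We also need the well-known generic simplicity, which follows from the large level limit of \cite[Section 4]{ACKL}.

\begin{lemma}\label{lem:simple}
For fixed $a$, the algebras $V^{k,a}$ and $V^k$ are simple for all but countably many $k$.
\end{lemma}

\begin{proof}
Divide the even generators by $\sqrt k$ and the odd ones by $k$. As $k\to\infty$, only the scalar terms of their operator products survive, and these give a nondegenerate pairing. In each weight, consider the square matrix obtained by applying ordered monomials in the annihilation modes to the PBW basis. Its determinant is a rational function of $\sqrt k$ with nonzero limit. If none of these determinants vanishes at $k$, then every nonzero ideal contains the vacuum.
\end{proof}

\section{Coset realization of the $N=4$ algebras}

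\subsection{The large $N=4$ algebra}
Let $\lambda,\mu$ be irrational with $\lambda+\mu\neq0$. Keep $k_1,k_2$ as above, and put
\[
\ell_1=\mu^{-1}-1,\qquad \ell_2=\mu-1,\qquad k=-\frac{\lambda\mu}{\lambda+\mu},\qquad a=\frac\mu\lambda .
\]
Then $\cU=V^{k_2}(\g)\otimes V^{\ell_2}(\g)$, and
\begin{equation}\label{eq:par}
k_1+\ell_1+2=-\frac1k,\qquad k(k+1)+\frac a{(a+1)^2}=k^2k_1\ell_1\neq0 .
\end{equation}

Let $F=F_0\oplus F_1$ be the algebra of four orthonormal free fermions $\phi^1,\dots,\phi^4$, graded by parity, so that $F_i=L_1(i)\otimes L_1(i)$. By \eqref{eq:CG}, the even part of
\[
X=L_1(\gd(2,1;-\lambda))\otimes L_1(\gd(2,1;-\mu))
\]
is $(Y_0\otimes F_0)\oplus(Y_1\otimes F_1)$, where
\begin{equation}\label{eq:Y}
Y_i=\bigoplus_{\bar n=\bar m=i}V^{k_1}(n)\otimes V^{k_2}(n)\otimes V^{\ell_1}(m)\otimes V^{\ell_2}(m).
\end{equation}
Set $Y=Y(\lambda,\mu)=Y_0\oplus Y_1$, with indices read modulo $2$.

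\begin{lemma}\label{lem:Y}
There is a unique vertex superalgebra structure on $Y$ such that
\begin{equation}\label{eq:factor}
(y\otimes\phi)(z)(y'\otimes\phi')=(-1)^{ij}\,y(z)y'\otimes\phi(z)\phi'
\end{equation}
holds in $X$ for all $y\otimes\phi\in Y_i\otimes F_i$ and $y'\otimes\phi'\in Y_j\otimes F_j$.
\end{lemma}

\begin{proof}
Fix homogeneous $y,y'$ and a homogeneous linear form $\eta$ on $Y_{i+j}$. Applying $\eta$ to the left side gives a covariant map $F_i\otimes F_j\to F_{i+j}((z))$. The equivariant maps between these top levels form a one-dimensional space. By Lemma \ref{lem:ward}, our map is therefore $\phi(z)\phi'$ times a unique scalar multiple of $z^{\mathrm{wt}\,\eta-\mathrm{wt}\,y-\mathrm{wt}\,y'}$. This defines the fields $y(z)$. The vacuum and translation axioms follow from those of $X$ and $F$, because the conformal vector of $X$ is the sum of the Sugawara vectors of $Y_0$ and $F_0$.

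For locality, take $\phi,\phi'\in\{1,\phi^1\}$ and $\phi''\in\{1,\phi^2\}$ with the parities of $y,y',y''$. If $\phi=\phi'=\phi^1$, the coefficients of $\phi''$ in $\phi(z)\phi'(w)\phi''$ and $\phi'(w)\phi(z)\phi''$ are $(z-w)^{-1}$ and $(w-z)^{-1}$. Otherwise the coefficient of $:\phi\phi'\phi'':$ is $1$ in both. Apply the locality identity of $y\otimes\phi$ and $y'\otimes\phi'$ to $y''\otimes\phi''$, and extract this coefficient. The result is $(z-w)^r[y(z),y'(w)]y''=0$, with $r$ independent of $y''$.
\end{proof}

\begin{remark}\label{rem:same}
This is the superalgebra of \cite{CFL}, which extends the same vertex algebra $Y_0$ by the same module $Y_1$. Indeed, simplicity of the two factors of $X$ makes $Y_0$ self-dual and $Y_1$ irreducible. Hence the product $Y_1\otimes Y_1\to Y_0((z))$ is unique up to a scalar \cite[Section 5]{FHL}, and a nonzero scalar is absorbed by rescaling $Y_1$.
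\end{remark}

From now on, $\g[t]$ acts on $X$ and $Y$ through the diagonal subalgebra $V^{k_1+\ell_1}(\g)\subset V^{k_1}(\g)\otimes V^{\ell_1}(\g)$.

\begin{thm}\label{thm:large}
There is an isomorphism $V^{k,a}\to\cC:=Y^{\g[t]}$ which is the identity on $\cU$.
\end{thm}

\begin{proof}
(1) \emph{The weight spaces of $\cC$.} By \eqref{eq:Y} and Lemma \ref{lem:top},
\begin{equation}\label{eq:C}
\cC\cong\bigoplus_{\bar n=\bar m}V^{k_2}(n)\otimes V^{\ell_2}(m)\otimes\big(\rho_n\otimes V^{\ell_1}(m)\big)^\g ,
\end{equation}
where depth zero in the summand $(n,m)$ has weight $\frac14(n(n+2)+m(m+2))$. In particular, the dimension of each weight space is finite and independent of $\lambda$ and $\mu$.

Let $T$ be the Virasoro vector of $C^{k_1,\ell_1}\subset\cC$. Denote the currents of levels $k_1$ and $\ell_1$ by $x$ and $\bar x$. By \eqref{eq:par}, the part of $T$ involving both is $k(\frac12h\bar h+e\bar f+f\bar e)$. So the operator $\Omega=h_1\bar h_1$ on $Y$ satisfies
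\begin{equation}\label{eq:Omega}
\Omega\, T=2kk_1\ell_1\neq0,\qquad \Omega\,\cU=0 .
\end{equation}
The summands $(2,0)$ and $(0,2)$ of \eqref{eq:C} vanish in depth zero, and $V^{\ell_1}(\g)^\g$ has dimensions $1,0,1$ in weights $0,1,2$. Therefore every even vector of $\cC$ of weight at most $2$ lies in $\cU\oplus\CC T$. The odd part of $\cC$ starts in weight $3/2$, with a single copy $\{G^\alpha\}$ of $\rho_1\otimes\rho_1$.

\smallskip
(2) \emph{A homomorphism $V^{k,a}\to\cC$.} Let $L^\cU$ be the Sugawara vector of $\cU$. Then $L=T+L^\cU$ is a conformal vector of $\cC$, of central charge $-c_{k_1+\ell_1}=-6k-3$. The $G^\alpha$ are primary for $L$ and $\cU$, since there are no odd vectors of lower weight. It remains to compare the products $G^\alpha_{(j)}G^\beta$, $j\geq 0$, with those of $V^{k,a}$.

The vectors $G^\alpha\otimes\phi^i$ span the space $Q\subset X$ of $\g$-invariants in the tensor product of the two spaces of odd currents. The product of the two pairings is nondegenerate on $Q$, so the invariant form $G^\alpha_{(2)}G^\beta$ is nonzero by \eqref{eq:factor}. Invariant forms on $\rho_1\otimes\rho_1$ are proportional, so we may rescale the $G^\alpha$ to make this form agree with the one in $V^{k,a}$. Then $G^{++}_{(2)}G^{--}=-2k^2k_1\ell_1$.

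The $G^\alpha$ are killed by all positive modes of $h$ and $\bar h$, and $h_0\bar h_0G^\alpha=-G^\alpha$ because they are singlets for the diagonal $\g$. The commutator formula gives
\[
\Omega\big(G^{++}_{(0)}G^{--}\big)=(h_0\bar h_0G^{++})_{(2)}G^{--}=2k^2k_1\ell_1 .
\]
By \eqref{eq:Omega}, $G^{++}_{(0)}G^{--}\equiv kT\equiv kL$ modulo $\cU$, in agreement with \eqref{eq:GG}.

These values determine the rest. Regard $\cU\oplus\CC T$ as a subspace of both algebras, with $T=L-L^\cU$. Let $\delta_j(\alpha,\beta)\in\cU\oplus\CC T$ be the difference of the two values of $G^\alpha_{(j)}G^\beta$. It is equivariant, has weight $2-j$, and vanishes for $j\geq2$. For a current $J$ of $\cU$ and $r>0$,
\[
J_r\,\delta_j(\alpha,\beta)=\delta_{j+r}(J_0\alpha,\beta).
\]
Since $\cU$ is irreducible, the only vectors of positive weight in $\cU\oplus\CC T$ killed by all such $J_r$ are the multiples of $T$. Hence $\delta_1=0$, and then $\delta_0$ is an invariant form times $T$. We have just seen that this form vanishes on $(++,--)$, so it is zero.

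\smallskip
(3) \emph{Surjectivity.} Let $\cV=\cV_0\oplus\cV_1$ be the image of the homomorphism. By \eqref{eq:factor}, $(\cV_0\otimes F_0)\oplus(\cV_1\otimes F_1)$ is a subalgebra of $X^{\g[t]}$. It contains $\cU\otimes F_0$ and $Q$, and these generate $X^{\g[t]}$ by Theorem \ref{thm:gen} below. Thus $\cV=\cC$.

\smallskip
(4) \emph{Injectivity.} By Lemma \ref{lem:simple} there is an irrational value of $\lambda=\mu$ for which $V^{k,a}$ is simple. There the surjection is an isomorphism, so the weight spaces of the two sides have equal dimensions. These dimensions do not depend on $(\lambda,\mu)$, by free generation and step (1). The surjection is therefore an isomorphism for every $(\lambda,\mu)$.
\end{proof}

The commutant of $\cU$ in $Y$ is $V^{k_1}(\g)\otimes V^{\ell_1}(\g)$, by \eqref{eq:Y}. Taking the commutant of $\cU$ on both sides of Theorem \ref{thm:large} gives

\begin{cor}\label{cor:D}
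$D^{k,a}\cong C^{k_1,\ell_1}$.
\end{cor}

\subsection{Generators of the coset}
Let $\lambda$ be irrational, and write \eqref{eq:CG} as
\[
A=L_1(\gd(2,1;-\lambda))=\bigoplus_{n\ge0}M_n\otimes K_n,\qquad M_n=V^{k_1}(n),\quad K_n=V^{k_2}(n)\otimes L_1(\bar n).
\]
Let $B=\bigoplus_{s\geq0}B[s]$ be a vertex superalgebra with finite-dimensional weight spaces, containing $\g$-currents of weight one and of any level. A \emph{doublet} is the standard basis $\chi_\pm$ of a copy of $\rho_1$ which is killed by $t\g[t]$ and is homogeneous in weight and parity. For example, the odd currents of $A$ are spanned by the doublets $\psi_\pm=v_\pm\otimes\epsilon$, with $\epsilon$ in the top level of $K_1$.

\begin{thm}\label{thm:gen}
Suppose that $B$ is generated by a set of doublets. Then $(A\otimes B)^{\g[t]}$ is generated by $K_0$ and the contractions
\begin{equation}\label{eq:contr}
\psi_+\otimes\chi_--\psi_-\otimes\chi_+,
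\end{equation}
where $\psi_\pm$ is a doublet of odd currents of $A$ and $\chi_\pm$ is a generating doublet of $B$.
\end{thm}

We first check that the odd currents connect each summand of $A$ to both of its neighbors. For $m=n\pm1\geq0$, let $\pi_m:\rho_1\otimes\rho_n\to\rho_m$ be the Clebsch--Gordan projection.

\begin{lemma}\label{lem:channel}
For $m=n\pm1\geq0$ there are a doublet $\psi_\pm$ of odd currents, a vector $u\in K_n$, a linear form $\xi$ on $K_m$ and an integer $d$ with the following property. The matrix coefficients
\[
\Phi_\pm(z):M_n\to M_m((z)),\qquad \Phi_\pm(z)v=\big\langle\xi,\psi_\pm(z)(v\otimes u)\big\rangle,
\]
satisfy $p\,\Phi_\pm(z)v=z^d\,\pi_m(v_\pm\otimes v)$ for all $v\in\rho_n$.
\end{lemma}

\begin{proof}
For any $m$ and homogeneous $\epsilon,u,\xi$, the map $v'\otimes v\mapsto\langle\xi,(v'\otimes\epsilon)(z)(v\otimes u)\rangle$ from $M_1\otimes M_n$ to $M_m((z))$ is covariant. By Lemma \ref{lem:ward}, either it is zero, or $m=n\pm1$ and its top component is a nonzero multiple of some $z^d\pi_m$. If all these maps were zero for $m=n+1$, then $\bigoplus_{j\leq n}M_j\otimes K_j$ would be stable under the odd currents, and hence an ideal. If all were zero for $m=n-1$, the same would hold for $\bigoplus_{j\geq n}M_j\otimes K_j$. Both are impossible, as $A$ is simple.
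\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $W$ be the subalgebra generated by $K_0$ and the vectors \eqref{eq:contr}. The $K_n$ are pairwise inequivalent irreducible $K_0$-modules, so
\[
W=\bigoplus_n W_n\otimes K_n,\qquad W_n\subseteq(M_n\otimes B)^{\g[t]} .
\]
The spaces $(\rho_n\otimes B)^\g$ are the multiplicity spaces of the $\g$-module $B$. So there is a unique $\g$-submodule $S\subseteq B$ such that
\[
p(W_n)=(\rho_n\otimes S)^\g\qquad\text{for all }n.
\]
By Lemma \ref{lem:top} we must show that $S=B$.

\smallskip
\noindent\emph{Claim. If $N\subseteq S$ is a graded $\g[t]$-submodule of $B$ and $\chi_\pm$ is a generating doublet, then $\chi_\pm(z)N\subseteq S((z))$.}

\smallskip
The claim suffices. Indeed $[x_r,\chi(z)]=z^r(x_0\chi)(z)$, so the coefficients of $\chi_\pm(z)N$ again span a graded $\g[t]$-submodule contained in $S$. Starting from $N=\CC1$ and iterating, we find that $S$ contains every word in the modes of the generators applied to $1$.

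We prove the claim for $N[s]$ by induction on $s$. Let $w_0\in(\rho_n\otimes N[s])^\g$. By Lemma \ref{lem:top} for $N$, we have $w_0=p(w)$ for some $w\in(M_n\otimes N)^{\g[t]}$ of the same degree, so that
\begin{equation}\label{eq:lower}
w-w_0\in\bigoplus_{s'<s}M_n\otimes N[s'] .
\end{equation}
Since $N\subseteq S$ and $p$ is injective on $(M_n\otimes B)^{\g[t]}$, the vector $w$ lies in $W_n$.

For $m=n\pm1\geq0$, choose $\psi_\pm,u,\xi$ as in Lemma \ref{lem:channel}. Apply the field of \eqref{eq:contr} to $w\otimes u\in W$ and pair with $\xi$. Up to an overall sign, this gives
\[
\big(\Phi_+(z)\otimes\chi_-(z)-\Phi_-(z)\otimes\chi_+(z)\big)\,w\ \in\ W_m((z)).
\]
Now apply $p$ to the first factor and reduce the second modulo $S$. The result is zero, by the definition of $S$. By \eqref{eq:lower} and the induction hypothesis, $w-w_0$ contributes nothing. Therefore $\pi_m\otimes1$ annihilates
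\[
v_+\otimes(1\otimes\chi_-(z))w_0-v_-\otimes(1\otimes\chi_+(z))w_0\ \in\ \rho_1\otimes\rho_n\otimes(B/S)((z)).
\]
This vector does not depend on $m$, and the maps $\pi_m$ have no common kernel. So it is zero, that is, $(1\otimes\chi_\pm(z))w_0\equiv0$ modulo $S$. As $n$ and $w_0$ vary, the second tensor factors of $w_0$ span $N[s]$. This proves the claim.
\end{proof}

\subsection{Two-parameter families}\label{sec:family}
To finish the proof of Main Theorem \ref{main:large}, let $R$ be obtained from $\CC[\lambda,\mu]$ by inverting $\lambda+\mu$ and all $\lambda-r$ and $\mu-r$ with $r\in\mathbb Q$. Its maximal ideals are exactly the pairs $(\lambda,\mu)$ treated above, and their intersection is zero. If a map of finitely generated projective $R$-modules has the same rank at all these points, then its kernel and image are direct summands and commute with specialization.

This applies in each weight to our constructions. The factors of $X$ are the quotients of universal affine superalgebras by the kernels of their invariant forms. The $Y_i$ are spaces of highest-weight vectors for $F_0$, and $\cC$ is the joint kernel of $\g[t]$. The ranks are constant by \eqref{eq:CG}, \eqref{eq:Y} and \eqref{eq:C}. Thus $Y$, with the product \eqref{eq:factor}, and $\cC$ are vertex superalgebras over $R$ with the correct specializations.

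The currents, $T$ and the $G^\alpha$ are defined over $R$. The element $G^{++}_{(2)}G^{--}$ vanishes at no point, so it is a unit. The product of two odd elements of $Y$ may be rescaled by a unit without changing any specialization (Remark \ref{rem:same}), and we normalize it so that $G^{++}_{(2)}G^{--}=-2k^2k_1\ell_1$. The operator products of $V^{k,a}$ then hold at every point, and hence over $R$. The resulting map $V^{k,a}\to\cC$ is bijective at every point, so it is an isomorphism over $R$. Taking the commutant of $\cU$ gives Corollary \ref{cor:D} over $R$. \qed

\subsection{The small $N=4$ algebra}
Let $\lambda$ be irrational and take $X=L_1(\gd(2,1;-\lambda))\otimes L_1(\mathfrak{psl}(2|2))$. Put $\ell_1=-1$, $k=-\lambda$ and $\cU=V^{k_2}(\g)$. Following \eqref{eq:CGsmall}, replace $V^{\ell_2}(m)$ by $\rho_m$ in \eqref{eq:Y}. Lemma \ref{lem:Y} then defines the superalgebra $Y(\lambda)$, on which $\mathrm{SL}_2$ acts by automorphisms.

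\begin{proof}[Proof of Main Theorem \ref{main:small}]
We follow the four steps of Theorem \ref{thm:large}. In place of \eqref{eq:par} we have $k_1+\ell_1+2=-1/k$ and $k(k+1)=k^2k_1\ell_1$. Step (1) is unchanged, because the lowest weights are the same. In step (2) the central charge is $c_{-1}-c_{k_1-1}=-6k-6$, and equivariance refers to the zero modes of $\cU$ together with $\mathrm{SL}_2$. Step (3) uses Theorem \ref{thm:gen} with $B=L_1(\mathfrak{psl}(2|2))$, and step (4) uses Lemma \ref{lem:simple} for $V^k$. We obtain an isomorphism $V^{-\lambda}\cong Y(\lambda)^{\g[t]}$. It is $\mathrm{SL}_2$-equivariant, since it is so on generators.

The commutant of $\cU$ in $Y(\lambda)$ is $\bigoplus_{\bar m=0}V^{k_1}(\g)\otimes V^{-1}(m)\otimes\rho_m$. Its $\mathrm{SL}_2$-invariant part is $V^{k_1}(\g)\otimes V^{-1}(\g)$, so $(D^{-\lambda})^{\mathrm{SL}_2}\cong C^{k_1,-1}$. The argument of Section \ref{sec:family} gives both isomorphisms over $\CC[\lambda]$ with all $\lambda-r$, $r\in\mathbb Q$, inverted.
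\end{proof}

\end{document}
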